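\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HO}{H}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Obs}{Obs}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Z}{\mathbf Z}

\title[D\'evissage without pro-representability]{D\'evissage of local deformation functors without pro-representability}
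\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Byszewski found the obstruction to assembling a deformation of a local $G$-action from deformations for a normal subgroup and for the quotient group, assuming that the two deformation functors are pro-representable. We extend his theorem to all local actions, with the same obstruction space, by working with versal rings. For the functors of equivalence classes, we show in every characteristic that neither assumption can be dropped. For groups with cyclic Sylow $p$-subgroup and for dihedral $2$-groups, we find the smallest obstruction spaces and prove that dividing by a proper subgroup of the cyclic $p$-part is a flat complete intersection morphism.
\end{abstract}

\maketitle

Let $k$ be a perfect field of characteristic $p>0$, let $G$ be a finite group acting faithfully on $k\ps t$, and let $N$ be a normal subgroup with quotient $Q$. A deformation of the action can be restricted to $N$, and it induces a deformation of the action of $Q$ on $k\ps t^N$. Byszewski \cite{By} studied the resulting morphism of deformation functors
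$$\Phi=(\res,\ind)\colon D_G\to D_N^Q\times D_Q.$$
His main result \cite[Theorem 4.9]{By} says that \emph{if $D_N$ and $D_Q$ are pro-representable}, then
$$V=\HO^1(Q,\Theta^\sharp/\Theta^N)$$
is a complete obstruction space to $\Phi$. Here $\Theta$ and $\Theta^\sharp$ are the modules of derivations of $k\ps t$ and $k\ps t^N$.

Our main result (Theorem \ref{main}) constructs a complete obstruction in $V$ for every local action and every $N$. The one change is that two lifts along $A'\to A$ are identified only when they are conjugate by an automorphism that is trivial over $A$. Under Byszewski's assumptions this makes no difference, so his theorem is a special case. In general it amounts to working with versal rings, and we obtain an unconditional presentation (Theorem \ref{rings})
$$R_G\cong (R_N\widehat\otimes R_Q)\ps{z_1,\dots,z_a}\big/(\text{equations of $Q$-invariance},\ f_1,\dots,f_b),\qquad b\le\dim V.$$

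The change cannot be avoided, because Byszewski's statement becomes false if either assumption is simply deleted. For every $p$, and for each of the two functors, we give an example in which that functor is pro-representable and $\Phi$ has no complete obstruction space at all (Theorem \ref{counter}).

In section \ref{flatness} we make the obstruction theory exact when $G$ has a cyclic Sylow $p$-subgroup $P$, or is a dihedral $2$-group with rotation subgroup $P$. For every proper subgroup $N$ of $P$, induction is a flat complete intersection morphism once a coordinate on the quotient is fixed (Theorem \ref{flat}). This includes actions that do not lift to characteristic zero.

Flatness gives the inductive approach to lifting that was suggested in \cite{By} (Corollary \ref{towers}). Much is already known about the existence of lifts. Cyclic actions lift by Obus--Wewers \cite{OW} and Pop \cite{Pop}. Lifting in cyclic towers was conjectured by Sa\"idi \cite{Saidi}, and its equicharacteristic form was proved by Dang \cite{Dang}. Kalita and Ray \cite{KR} treat metacyclic towers in mixed characteristic. For dihedral groups see also \cite{SO} ($p$ odd) and \cite{Weaver} (order $8$). The obstruction for $D_{125}$ proposed in \cite{KT} was shown to vanish in \cite{DV}. These results concern points over discrete valuation rings, whereas Theorem \ref{flat} describes the morphism of deformation rings itself.

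\section{Introduction}

We use the setting of \cite{By}. Let $W=W(k)$. Let $\cC$ and $\hat\cC$ be the categories of artinian and of complete noetherian local $W$-algebras with residue field $k$, and write $h_R=\Hom(R,\cdot)$. Put $\Gamma_A=\Aut_AA\ps t$ and $\Gamma_{A',A}=\ker(\Gamma_{A'}\to\Gamma_A)$.

A \emph{local action} is an injective homomorphism $\rho\colon G\to\Gamma_k$. The set $D_G(A)$ consists of the lifts $\rho_A\colon G\to\Gamma_A$ of $\rho$ up to conjugation by $\Gamma_{A,k}$. The functor $D_G$ has a versal ring $R_G$ and tangent space $\HO^1(G,\Theta)$, where $G$ acts on $\Theta=k\ps t\partial_t$ by conjugation \cite{BM,Sch}.

Throughout, $A'\to A$ is a small extension in $\cC$ with kernel $I$, so that $\m_{A'}I=0$ and $\Gamma_{A',A}=1+\Theta\otimes I$. If $r_g\in\Gamma_{A'}$ lifts $\rho_A(g)$ and $r_gr_h=(1+\theta(g,h))r_{gh}$, then $[\theta]\in\HO^2(G,\Theta)\otimes I$ is the obstruction to lifting $\rho_A$.

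\begin{dfn}[cf.\ \cite{By,FM}]
A \emph{complete obstruction space} to a morphism $D\to E$ of functors on $\cC$ is a $k$-vector space $O$ with maps $\nu\colon D(A)\times_{E(A)}E(A')\to O\otimes I$, compatible with morphisms of small extensions, such that $\nu^{-1}(0)$ is the image of $D(A')$. If $E$ is the one-point functor, we speak of a complete obstruction space to $D$.
\end{dfn}

Put $y=\prod_{s\in N}s(t)$. By \cite[Lemma 3.1]{By}, for any lift $\rho_A$ the map
$$f_A\colon A\ps y\to A\ps t,\qquad y\mapsto\prod_{s\in N}\rho_A(s)(t),$$
is an isomorphism onto $A\ps t^N$. The induced action $\rho_A^\sharp$ of $Q$ is defined by $\rho_A(g)f_A=f_A\rho_A^\sharp(\bar g)$. The $G$-module $\Theta_1=k\ps t\partial_y$ contains both $\Theta$ and $\Theta^\sharp=k\ps y\partial_y=\Theta_1^N$. We write $L=\Theta^\sharp/\Theta^N$, so that $V=\HO^1(Q,L)$.

For $g\ne1$ put $i(g)=\ord_t(g(t)-t)$. If $H\subseteq G$ and $k\ps t^H=k\ps v$, the different exponent is $d_H=\sum_{1\ne g\in H}i(g)$, and $\Theta=t^{d_H}k\ps t\partial_v$. By \cite[Ch.\ III, IV]{Serre},
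\begin{equation}\label{ram}
(t^j\Theta)^H=v^{\lceil (j+d_H)/|H|\rceil}k\ps v\partial_v,\qquad
\Tr_H(t^jk\ps t)=v^{\lfloor (j+d_H)/|H|\rfloor}k\ps v.
\end{equation}

Pro-representability was studied in \cite{BC,BCK}. We will use the main theorem of \cite{BC}: if the second ramification group of $G$ is trivial, then $D_G$ is pro-representable unless $p=2$ and $G$ is $\Z/2$ or $(\Z/2)^2$.

\section{Restriction}

In this section we refine the fibres of $D_G(A')\to D_G(A)$. Keeping track of the identification over $A$ is the point of view of Rim \cite{Rim}.

\begin{dfn}
Fix a lift $\rho_A$. A \emph{prolongation} of $\rho_A$ is a homomorphism $G\to\Gamma_{A'}$ that reduces to $\rho_A$. We denote by $\cL_G$ the set of prolongations up to conjugation by $\Gamma_{A',A}$. The sets $\cL_N$ and $\cL_Q$ are defined in the same way from $\rho_A|_N$ and $\rho_A^\sharp$.
\end{dfn}

\begin{lemma}\label{prol}
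\begin{enumerate}
\item[(i)] The set $\cL_G$ is empty or a torsor under $\HO^1(G,\Theta)\otimes I$.
\item[(ii)] If $\rho_A$ is the image of a fixed versal lift under $\phi\colon R_G\to A$, then the lifts $R_G\to A'$ of $\phi$ correspond bijectively to the elements of $\cL_G$.
\item[(iii)] If $D_G$ is pro-representable, then $\cL_G$ is the fibre of $D_G(A')\to D_G(A)$ over $[\rho_A]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two prolongations differ by a cocycle, and they are conjugate under $\Gamma_{A',A}$ exactly when it is a coboundary. This gives (i). The two sets in (ii) are nonempty simultaneously by versality, and the map between them is then a map of torsors. Finally, every lift is conjugate to one as in (ii), which gives (iii).
\end{proof}

The group $G$ acts on $\cL_N$ by
$$(g\xi)(s)=r_g\,\xi(g^{-1}sg)\,r_g^{-1},$$
where $r_g\in\Gamma_{A'}$ is any lift of $\rho_A(g)$. Taking $r_s=\xi(s)$ shows that $N$ acts trivially. Restriction gives a map $\res\colon\cL_G\to\cL_N^Q$. The action of $Q$ on $D_N$ in \cite{By} is given by the same formula with $r_g$ any lift of $\rho(g)$, so $\cL_N\to D_N(A')$ is equivariant.

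\section{Induction}

\subsection{Generalities}
We first deform the cover without the group. The $A'$-homomorphisms $f\colon A'\ps y\to A'\ps t$ lifting $f_A$ form a torsor under $\Theta_1\otimes I$, and $(1+\theta)f=f+\theta$ for $\theta\in\Theta\otimes I$. Hence $\Gamma_{A',A}$ acts freely on them, and the set $\cU$ of orbits is a torsor under $(\Theta_1/\Theta)\otimes I$.

The group $N$ acts on $\cU$ by $s[f]=[r_sf]$. A prolongation $\eta$ of $\rho_A^\sharp$ extends this to an action of $G$,
\begin{equation}\label{act}
g[f]=[r_g\,f\,\eta(\bar g)^{-1}],
\end{equation}
which is compatible with the action on $\Theta_1/\Theta$.

If $\rho'$ is a prolongation of $\rho_A$, then the lifts $f$ fixed by $\rho'(N)$ are isomorphisms onto $A'\ps t^N$. Any two differ by an automorphism of $A'\ps y$ that is trivial over $A$. Thus $\ind\colon\cL_G\to\cL_Q$ is well defined, and $\ind[\rho']=[\eta]$ if and only if
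\begin{equation}\label{inter}
\rho'(g)f=f\eta(\bar g)\qquad(g\in G)
\end{equation}
for some lift $f$ of $f_A$.

\begin{prop}\label{fixed}
\begin{enumerate}
\item[(i)] A class $[f]$ is fixed by \eqref{act} if and only if \eqref{inter} holds for some prolongation $\rho'$, which is then unique.
\item[(ii)] There is a surjection $\pi\colon\cU^N\to\cL_N$ sending $[f]$ to the prolongation of $\rho_A|_N$ that fixes $f$. It is $G$-equivariant for every $\eta$, and $\pi(u+\mu)=\pi(u)-\partial\mu$, where $\partial$ is the boundary map in the exact sequence
\begin{equation}\label{seq}
0\to L\to(\Theta_1/\Theta)^N\xrightarrow{\ \partial\ }\HO^1(N,\Theta)\to0.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
If $[f]$ is fixed, each $\rho_A(g)$ has a unique lift $\rho'(g)$ satisfying \eqref{inter}. By uniqueness $\rho'$ is a homomorphism. The converse is clear.

The same argument for $N$ defines $\pi$. A prolongation $\xi$ fixes $y\mapsto\prod_s\xi(s)(t)$, so $\pi$ is surjective. If $\xi$ fixes $f$, then $g\xi$ fixes $r_gf\eta(\bar g)^{-1}$, and $s\mapsto(1-(s\mu-\mu))\xi(s)$ fixes $f+\mu$. The sequence \eqref{seq} is part of a long exact cohomology sequence, and $\partial$ is onto because $\pi$ is onto for $k[\varepsilon]\to k$.
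\end{proof}

The same construction rigidifies $D_G$. Fix a uniformizer $x$ of $k\ps t^G$ and put $\Theta_x=k\ps x\partial_x$. A \emph{framed lift} is a pair $(\rho_A,X)$ in which $X\in A\ps t^G$ lifts $x$. Let $\tilde D_G(A)$ be the set of framed lifts modulo $\Gamma_{A,k}$.

\begin{prop}\label{framed}
The functor $\tilde D_G$ is pro-representable by a ring $S_G$, and $\tilde D_G\to D_G$ is smooth. Its tangent space $T_G$ satisfies
\begin{equation}\label{tan}
\dim T_G=\dim\Theta_x/\Theta^G+\dim\HO^1(G,\Theta).
\end{equation}
\end{prop}
\begin{proof}
Fix a lift $X_0\in W\ps t$ of $x$. The map $\theta\mapsto\theta(x)$ is a bijection $\Theta\to t^{d_G}k\ps t$. By induction on the length of $A$, the group $\Gamma_{A,k}$ therefore acts freely on the set of all lifts of $x$, and each orbit contains exactly one element
\begin{equation}\label{normal}
X=X_0+\sum_{0\le i<d_G}\lambda_it^i,\qquad\lambda_i\in\m_A.
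\end{equation}
The group $G$ acts on the functor of orbits. As in Proposition \ref{fixed}, the fixed subfunctor is $\tilde D_G$. So it is pro-representable by a quotient of the power series ring over $W$ in the $\lambda_i$. Smoothness holds because $A'\ps t^G\to A\ps t^G$ is onto, and \eqref{tan} follows from \eqref{seq} with $N=G$.
\end{proof}

Thus $S_G$ is a power series ring over $R_G$. If we use the same $x$ for $G$ and $Q$, induction gives a canonical homomorphism $S_Q\to S_G$.

\subsection{Obstruction map}
The tangent map of induction was computed in \cite[Theorem 3.4]{By}. In section \ref{flatness} we need an analogue in degree two, and in particular its linearity over $k\ps x$.

\begin{prop}\label{linear}
There are a $k\ps x$-submodule of $\HO^2(G,\Theta)$ containing all obstruction classes, and a $k\ps x$-linear map from it to $\HO^2(Q,\Theta^\sharp)$ that sends the obstruction to lifting $\rho_A$ to the obstruction to lifting $\rho_A^\sharp$.
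\end{prop}
\begin{proof}
Put $c=y/(t\,dy/dt)$, the element underlying \cite[Lemma 3.5]{By}. Then $c\Theta\subseteq\Theta_1$, and logarithmic differentiation of $y=\prod s(t)$ gives $\Tr_Nc=1$.

Consider the pairs of normalized $2$-cocycles $\theta\in Z^2(G,\Theta)$, $\bar\theta\in Z^2(Q,\Theta^\sharp)$ for which there is a cochain $\beta\colon G\to\Theta_1$ with
\begin{equation}\label{pairs}
d\beta=\theta-\inf\bar\theta,\qquad\beta(s)=\sum_{n\in N}(sn)(c)\,\theta(s,n)\quad(s\in N).
\end{equation}
They form a $k\ps x$-module. We claim that $[\theta]\mapsto[\bar\theta]$ is well defined. Suppose that $\theta=d\alpha$, and put $\mu=\sum_nn(c)\alpha(n)$. Then $\beta(s)=\alpha(s)+s\mu-\mu$. So $\beta_0=\beta-\alpha-d\mu$ vanishes on $N$, and $d\beta_0=-\inf\bar\theta$. Evaluating at $(g,s)$ and $(s,g)$ gives $\beta_0(gs)=\beta_0(g)=s\beta_0(g)$. Hence $\beta_0$ is a cochain $Q\to\Theta^\sharp$, and $[\bar\theta]=0$.

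It remains to show that obstruction cocycles form such a pair. Choose lifts $r_g$ of $\rho_A(g)$ and $\bar r_{\bar g}$ of $\rho_A^\sharp(\bar g)$, trivial at the identity, with cocycles $\theta$ and $\bar\theta$. Put $f(y)=\prod_{n\in N}r_n(t)$ and define $\beta$ by $r_gf\bar r_{\bar g}^{-1}=f+\beta(g)$. Computing $r_gr_hf\bar r_{\bar h}^{-1}\bar r_{\bar g}^{-1}$ in two ways gives the first equation of \eqref{pairs}. The second follows from
\[
r_sf(y)=\prod_n(1+\theta(s,n))r_{sn}(t)=f(y)+\sum_n(sn)(c)\,\theta(s,n)(y).\qedhere
\]
\end{proof}

\section{D\'evissage}

\subsection{Main result}
Let $\iota\colon\HO^1(Q,\Theta^\sharp)\to V$ be the natural map. As in \cite{By}, let $-\gamma\colon\HO^1(N,\Theta)^Q\to V$ be the boundary map of \eqref{seq}.

\begin{thm}\label{main}
Let $\rho$ be any local action and $N$ any normal subgroup. For each lift $\rho_A$ and each small extension $A'\to A$ there is a map
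$$\Obs\colon\cL_N^Q\times\cL_Q\to\HO^1(Q,\Theta^\sharp/\Theta^N)\otimes I$$
whose zero set is the image of $(\res,\ind)\colon\cL_G\to\cL_N^Q\times\cL_Q$. These maps are compatible with morphisms of small extensions and with conjugation of $\rho_A$, and
\begin{equation}\label{affine}
\Obs(\xi+\alpha,\eta+\beta)=\Obs(\xi,\eta)+\gamma(\alpha)-\iota(\beta).
\end{equation}
\end{thm}
\begin{proof}
The obstruction will be the class of a torsor with a group action. For this device in equivariant deformation theory, see \cite{ST}.

\emph{The class.} Choose a representative of $\eta$ and let $G$ act on $\cU$ by \eqref{act}. By Proposition \ref{fixed}(ii), the set $\pi^{-1}(\xi)$ is a torsor under $L\otimes I$. It is stable under $Q$ because $\xi$ is invariant. Choose $u\in\pi^{-1}(\xi)$ and put
$$\Obs(\xi,\eta)=[\,\bar g\mapsto gu-u\,].$$
This does not depend on $u$.

\emph{Completeness.} The class vanishes if and only if $\pi^{-1}(\xi)$ has a $G$-fixed point. By Proposition \ref{fixed}(i), this means that some prolongation $\rho'$ has $\res[\rho']=\xi$ and $\ind[\rho']=\eta$.

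\emph{Independence of choices.} If $\eta$ is replaced by $\psi\eta\psi^{-1}$ with $\psi$ trivial over $A$, then $f\mapsto f\psi^{-1}$ is an equivariant isomorphism between the two torsors. If $\rho_A$ is conjugated by $\psi\in\Gamma_{A,k}$, then $f_A$ becomes $\psi f_A(\psi^\sharp)^{-1}$ for a unique residually trivial automorphism $\psi^\sharp$ of $A\ps y$. Lifts of $\psi$ and $\psi^\sharp$ to $A'$ transport the whole construction and act trivially on $\Theta_1\otimes I$. A morphism of small extensions also induces an equivariant map of torsors.

\emph{The formula.} If $\alpha=\partial\mu$, then $u-\mu$ lies over $\xi+\alpha$, and this changes the class by $-[g\mu-\mu]=\gamma(\alpha)$. Replacing $\eta(\bar g)$ by $(1+\beta_{\bar g})\eta(\bar g)$ subtracts $\beta_{\bar g}$ from $gu$.
\end{proof}

\begin{remark}
If $D_N$ and $D_Q$ are pro-representable, Lemma \ref{prol}(iii) turns Theorem \ref{main} into \cite[Theorem 4.9]{By}.

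The space $V$ cannot be reduced in general. If $G$ is cyclic and $p$ divides $|N|$, then inflation $\HO^2(Q,\Theta^N)\to\HO^2(G,\Theta)$ is induced by multiplication by $|N|$ on $\Theta^G$, so it is zero. The diagram of \cite[Theorem 4.1]{By} then gives $V=\operatorname{im}\gamma+\operatorname{im}\iota$, and $\Obs$ is already surjective for $k[\varepsilon]\to k$.
\end{remark}

\subsection{Versal rings}
Let $a$ be the dimension of the kernel of the tangent map of $\Phi$, and put $B=(R_N\widehat\otimes_WR_Q)\ps{z_1,\dots,z_a}$.

\begin{thm}\label{rings}
For any local action there are homomorphisms $\phi_g\colon R_N\to B$, $g\in G$, inducing the $g$-translates of the versal $N$-deformation, and a surjection
$$\Sigma=B/(\phi_g(r)-r\mid g\in G,\ r\in R_N)\longrightarrow R_G$$
such that $V$ is a complete obstruction space to $h_{R_G}\to h_\Sigma$. Its kernel is generated by at most $\dim V$ elements.

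If $D_N$ is pro-representable, then $\Sigma=((R_N)_Q\widehat\otimes R_Q)\ps{z_1,\dots,z_a}$, where $(R_N)_Q$ is the ring of co-invariants.
\end{thm}
\begin{proof}
Let $\rho_G,\rho_N,\rho_Q$ be versal lifts. Choose maps $R_N\to R_G$ and $R_Q\to R_G$ inducing $\res[\rho_G]$ and $\ind[\rho_G]$, and extend them to a surjection $B\to R_G$ with kernel $J$. After conjugating $\rho_G$, we may assume that $\rho_N$ maps to $\rho_G|_N$. We also fix a conjugation between $\rho_G^\sharp$ and the image of $\rho_Q$.

Lift $\rho_G(g)$ to $r_g\in\Gamma_B$. The lift $s\mapsto r_g\rho_N(g^{-1}sg)r_g^{-1}$ agrees with $\rho_N$ modulo $J$. Apply Lemma \ref{prol}(ii) successively along the filtration $J\cap\m_B^n$. After changing $r_g$ by an element of $\Gamma_{B,R_G}$, this lift is the image of $\rho_N$ under a map $\phi_g$ with $\phi_g(r)\equiv r\pmod J$. So $B\to R_G$ factors through $\Sigma$.

Now take $R_G\to A$ and a compatible map $\lambda\colon\Sigma\to A'$. The restrictions of $\lambda$ to $R_N$ and $R_Q$ give $\xi\in\cL_N$ and $\eta\in\cL_Q$. The map $\lambda\phi_g$ gives $g\xi$, so $\xi$ is invariant. We define the obstruction to be $\Obs(\xi,\eta)$. It vanishes if $\lambda$ factors through $R_G$.

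Conversely, suppose it vanishes. By Theorem \ref{main} and Lemma \ref{prol}(ii), some lift $\lambda'\colon R_G\to A'$ agrees with $\lambda$ on $R_N\widehat\otimes R_Q$. Then $\lambda-\lambda'$ is a derivation $B\to I$ over $R_N\widehat\otimes R_Q$. By the choice of $a$, every such derivation factors through $R_G$. Hence so does $\lambda$.

The bound on the kernel is Lemma \ref{relations}(i). If $D_N$ is pro-representable, $\phi_g$ is necessarily the automorphism of $R_N$ induced by $g$.
\end{proof}

\subsection{The functors of equivalence classes}
Infinitesimal automorphisms can identify prolongations that have different obstruction classes. We show that this does happen.

\begin{thm}\label{counter}
Let $k$ be algebraically closed, of any characteristic $p>0$. There are local actions for which $\Phi\colon D_G\to D_N^Q\times D_Q$ has no complete obstruction space and
\begin{enumerate}
\item[(i)] $D_N$ is pro-representable, respectively
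\item[(ii)] $D_Q$ is pro-representable.
\end{enumerate}
\end{thm}

We need a necessary condition. Let $B\to k$ be a small extension with kernel $k\varpi$, and let $\rho_B$ be a lift of $\rho$. Lift $\theta\in\Theta^N$ to a $B$-derivation $\tilde\theta$ of $B\ps t$. The formula
$$\rho_B(s)\tilde\theta\rho_B(s)^{-1}-\tilde\theta=\varpi\alpha_s$$
defines a class $\alpha\in\HO^1(N,\Theta)$. In the same way, $\rho_B^\sharp$ and $\bar\theta\in(\Theta^\sharp)^Q$ define $\beta\in\HO^1(Q,\Theta^\sharp)$.

\begin{lemma}\label{necessary}
If $\Phi$ has a complete obstruction space and $\alpha$ is $Q$-invariant, then $\gamma(\alpha)=\iota(\beta)$.
\end{lemma}
\begin{proof}
Put $A'=B[\varepsilon]/(\varepsilon^2)$, $A=A'/(\varpi\varepsilon)$ and $A''=A'\times_kk[\varepsilon']$. The lifts $(1+\varepsilon'\alpha_s)\rho_B(s)$ and $(1+\varepsilon'\beta_{\bar g})\rho_B^\sharp(\bar g)$ define an element of $(D_N^Q\times D_Q)(A'')$ lying over $\Phi[\rho_B\otimes A]$. Write its obstruction as $v_1\otimes\varpi\varepsilon+v_2\otimes\varepsilon'$.

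The map $A''\to A'$ with $\varepsilon'\mapsto0$ sends this element to $\Phi[\rho_B\otimes A']$, so $v_1=0$. The map with $\varepsilon'\mapsto\varpi\varepsilon$ does the same, because
$$(1+\varpi\varepsilon\alpha_s)\rho_B(s)=(1-\varepsilon\tilde\theta)\rho_B(s)(1+\varepsilon\tilde\theta),$$
and similarly for $\beta$. So $v_1+v_2=0$. Projecting to $k[\varepsilon']\to k$, we see that $(\alpha,\beta)$ has obstruction $v_2=0$. It therefore comes from $D_G(k[\varepsilon'])$, and \eqref{affine} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
(i) Let $Q=\langle\sigma\rangle\cong\Z/p$ act on $k\ps y$ with ramification break $p-1$. Then $d_Q=p(p-1)$, so by \eqref{ram} there is $\bar\theta\in(\Theta^\sharp)^Q$ with $\bar\theta(y)$ a unit.

We choose a lift $\sigma_B$ of order $p$ with $\sigma_B(y)\equiv\lambda y\pmod{y^2}$ and $\lambda\neq1$. For $p=2$, take $B=W/4$ and $\sigma_B(y)=-y/(1+y)$. For odd $p$, the ideals $(y)$ and $(y^2)$ have the same trace by \eqref{ram}. So there is an $h$ of order one and trace zero, and we take $B=k[\varpi]/(\varpi^2)$ and $\sigma_B=(1+\varpi h\bar\theta)\sigma$.

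Let $\ell>1$ be odd and prime to $p$, and put $t^\ell=y$. The rule $t\mapsto t(\sigma_B(y)/y)^{1/\ell}$ gives an action $\rho_B$ of $G=\mu_\ell\times Q$ on $B\ps t$. Take $N=\mu_\ell$. Then $D_N$ is the one-point functor, $L=\Theta^\sharp/y\Theta^\sharp$, and $V=\Hom(Q,k)$. The constant term of $\varpi\beta_\sigma(y)$ is a unit times $\lambda^{-1}-1$. Hence $\iota(\beta)\ne0$, and Lemma \ref{necessary} with $\theta=0$ applies.

(ii) Put $(q,\kappa)=(p,1)$ for odd $p$, and $(q,\kappa)=(8,2)$ for $p=2$. Put $r=3q-2$ and $n=(q-1)r$. Let $k\ls t/k\ls x$ be given by
$$Y^q-Y=x^{-1},\qquad Z^q-Z=x^{-r-1}.$$
Its group is $G=N\times Q$, where $N\cong\mathbf F_q$ translates $Z$ and $Q\cong\mathbf F_q$ translates $Y$. The functor $D_Q$ is pro-representable by \cite{BC}.

We use the uniformizer $y=1/Y$ and the $G$-invariant derivation $D=d/dY=-y^2\partial_y$. For $z=Z-Y^{r+1}$, the element $z^q-z$ is a polynomial in $Y$ of degree $qr+1$. Therefore
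$$\ord_tz=-qr-1,\qquad d_N=(q-1)(qr+2),\qquad\ord_yD(z)=-qr.$$
So $hD\in\Theta$ if and only if $\ord_th\ge qn-2$. For $i\le 3$ this gives
\begin{equation}\label{member}
y^jz^iD\in\Theta\iff j\ge\begin{cases}n+ir,&i=0,1,2,\\ n+3r+1,&i=3.\end{cases}
\end{equation}
Also, $\sigma z-z\in k\ls y$ has order $-r$ for $1\ne\sigma\in Q$.

\emph{The lift.} Since $d_Q=2q-2<r$, formula \eqref{ram} provides $h\in y^{n+\kappa r}k\ps y$ with $\ord_y\Tr_Qh<n+(\kappa+1)r$. Put
$$\nu=\Tr_Q(hz^{\kappa+1}D)=\sum_{i=0}^{\kappa+1}h_iz^iD.$$
Here $h_i\in k\ls y$, $h_{\kappa+1}=\Tr_Qh$, and $\ord_yh_i\ge n+(i-1)r$. By \eqref{member}, the cocycle $g\mapsto g\nu-\nu$ takes values in $\Theta$. It defines a lift $\rho_B$ over $B=k[\varpi]/(\varpi^2)$.

\emph{The class $\alpha$.} For $\theta=y^jD$ with $j\ge n$, we have $\alpha_s=-(s-1)[\theta,\nu]$. For both odd and even $p$,
$$[\theta,\nu]=\sum_iz^i[\theta,h_iD]+\theta(z)h_1D+(\kappa+1)\theta(z)h_{\kappa+1}z^\kappa D.$$
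The first sum lies in $\Theta$, since the coefficient of $z^iD$ has order at least $2n+(i-1)r+1\ge n+ir+1$. The second term is $N$-invariant. As $j$ varies, $\ord_y\theta(z)$ takes all values $\ge-r$. We can thus arrange that $\ord_y(\theta(z)h_{\kappa+1})=n+\kappa r-1$. Then $\alpha$ is a nonzero multiple of $\partial\mu$, where
$$\mu=y^{n+\kappa r-1}z^\kappa D\in\Theta_1.$$

\emph{The class $\gamma(\alpha)$.} For $\sigma\in Q$, formula \eqref{member} gives
$$\sigma\mu-\mu\equiv(\sigma z-z)^\kappa y^{n+\kappa r-1}D\pmod\Theta.$$
This lies in $L=y^{-2}k\ps yD/y^nk\ps yD$, so $\alpha$ is $Q$-invariant. Let $\sigma$ be $Y\mapsto Y+1$. If $\gamma(\alpha)=0$, there is $g\in k\ls y$ with $\ord_y(\sigma g-g)=n-1\equiv1\pmod p$. After subtracting a $\sigma$-invariant element, we may assume that $p\nmid\ord_yg$. But then $\ord_y(\sigma g-g)=\ord_yg+1\not\equiv1\pmod p$. So $\gamma(\alpha)\ne0$, and Lemma \ref{necessary} with $\bar\theta=0$ applies.
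\end{proof}

\section{Flatness of induction}\label{flatness}

In this section $k$ is algebraically closed, and $P=\langle\sigma\rangle$ is a cyclic normal $p$-subgroup of $G$, of order $q>1$ and index $e$. We assume one of the following.
\begin{enumerate}
\item[(A)] The index $e$ is prime to $p$.
\item[(B)] We have $p=e=2$, and $G$ is generated by involutions $s_1,s_2$ with $\sigma=s_1s_2$.
\end{enumerate}
Case (A) covers every wild local action with cyclic Sylow $p$-subgroup.

Write $k\ps t^P=k\ps w$, $\Theta_w=k\ps w\partial_w$, $\tau=\sigma^{q/p}$ and $l=i(\tau)-1$. The largest upper ramification break $u$ of $P$ is given by
\begin{equation}\label{upper}
q(u+1)=d_P+l+1.
\end{equation}
In case (B), let $m=d_{G/P}-1$ be the break of $G/P$. It is odd.

\begin{thm}\label{flat}
Let $N$ be a proper subgroup of $P$, and let $u^\sharp$ be the largest upper break of $P/N$. Then
$$S_G\cong S_Q\ps{z_1,\dots,z_a}/(f_1,\dots,f_b),\qquad a-b=(u-u^\sharp)/e,$$
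where the $f_i$ reduce to a regular sequence in $k\ps{z_1,\dots,z_a}$. In particular, $S_G$ is flat over $S_Q$.
\end{thm}

We cannot allow $N=P$: there are actions with $R_G=k$ and $R_{G/P}=W$ \cite[Proposition 2.10]{By}. The proof compares the number of relations with the dimension of the closed fibre, a strategy familiar from Galois deformation rings \cite{KW}.

\subsection{Obstruction spaces}
Let $\omega_G\in\HO^2(G,\Theta)$ be the obstruction to lifting $\rho$ to $W/p^2$, and put $O_G=k\ps x\,\omega_G$.

\begin{prop}\label{reduced}
All obstruction classes of $D_G$ lie in $O_G\otimes I$. Moreover,
$$\dim T_G-\dim O_G=\lfloor(u+1)/e\rfloor+c_0,$$
where $c_0$ depends only on the action of $G/P$ on $k\ps w$. Finally, $u\equiv u^\sharp\pmod e$ for every proper subgroup $N$ of $P$.
\end{prop}
\begin{proof}
For $H=P$ and $H=G$, put $E_H=(t^{l+1}\Theta)^H$. By \eqref{ram} and \eqref{upper}, we have $E_P=w^{u+1}\Theta_w\supseteq\Tr_P\Theta$, with equality if $q=2$.

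\emph{The group $P$.} Let $r$ lift $\rho_A(\sigma)$ to $A'$, and write $r^q=1+\theta$. The obstruction is the class of $\theta$ in $\HO^2(P,\Theta)\otimes I=(\Theta^P/\Tr_P\Theta)\otimes I$.

We use the divisibility of iterates that underlies Lubin's proof of Sen's theorem \cite{Lubin}. Put $h_j=r^{jq/p}(t)$ and $\Delta=h_1-t$. Since $h_{j+1}(t)=h_j(t+\Delta)$,
$$\theta(t)=h_p-t=F\Delta,\qquad F\equiv h_0'+\dots+h_{p-1}'\pmod\Delta.$$
As $\Delta$ is not a zero divisor in $A\ps t$, the coefficients of $F$ lie in $I$. Thus $\theta(t)=F\cdot(\tau(t)-t)$, and $\theta\in E_P\otimes I$. If $r(t)\equiv\lambda t\pmod{t^2}$, then
\begin{equation}\label{mult}
F(0)=\sum_{j=0}^{p-1}\lambda^{jq/p}.
\end{equation}
For $W/p^2\to k$ we can take $\lambda=1$. Then $F(0)=p$, so $\theta/p$ generates $E_P$. Hence $O_P=E_P/\Tr_P\Theta$, and it contains all obstructions.

\emph{Case \textup{(A)}.} Write $G=P\rtimes C$. Choose $t$ and $w$ to be eigenvectors of $C$, with faithful characters $\vartheta$ and $\vartheta_w=\vartheta^q$. Let $\chi\colon C\to\mathbf F_p^*$ describe conjugation on $P/P^p$, and hence on $\langle\tau\rangle$. Conjugating $\tau(t)$ gives $\chi=\vartheta^l$. The leading term of $w^{u+1}\partial_w$ is a multiple of $t^{l+1}\partial_t$, and $\chi^p=\chi$. Therefore
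\begin{equation}\label{chi}
\chi=\vartheta_w^u,\qquad pu\equiv u\pmod e.
\end{equation}
The same argument for $Q$ gives $u\equiv u^\sharp\pmod e$. A superscript $\chi$ will denote the $\chi$-eigenspace.

Restriction identifies $\HO^2(G,\Theta)$ with $\HO^2(P,\Theta)^C$, and $\omega_G$ with $\omega_P$. So all obstructions lie in $(k\ps w\omega_P)^C=O_G$. Since the generator $w^{u+1}\partial_w$ of $E_P$ has character $\chi$, we have $\dim O_G=\dim(E_P/\Tr_P\Theta)^\chi$.

Choose a large multiple $n$ of $e$ and a $C$-eigenvector $\theta_0\in\Theta$ with $\Tr_P\theta_0=w^n\partial_w$. Its trace is nonzero and $P$ is a $p$-group, so it generates a normal basis. Thus $\Lambda=k\ps w[P]\theta_0$ is $G$-stable and cohomologically trivial, and $M=\Theta/\Lambda$ is finite dimensional. We have $M^G=\Theta^G/\Lambda^G$, $\Tr_PM=\Tr_P\Theta/w^n\Theta_w$ and $\HO^1(G,M)=\HO^1(G,\Theta)$.

Let $\delta$ be a generator of the augmentation ideal of $k[P]$ with character $\chi$. Evaluating cocycles at $\delta$ gives
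$$\HO^1(G,M)=\ker(\Tr_P|M^\chi)/\delta M^C.$$
We claim that $\dim M^\chi=\dim M^C$. Multiplication by $w^u$ shows that the difference equals $\dim(\Theta/w^u\Theta)^\chi-\dim(\Lambda/w^u\Lambda)^\chi$. The characters of the first module are $\vartheta^{j-1}$ for $0\le j<qu$. The basis $\delta^iw^{i'}\theta_0$ ($i<q$, $i'<u$) shows that those of the second are $\vartheta_w^{j-1}$ for $0\le j<qu$. By \eqref{chi}, $\chi=\vartheta^u=\vartheta_w^u$, which proves the claim.

It follows that $\dim\HO^1(G,\Theta)=\dim M^G-\dim(\Tr_PM)^\chi$. With $c_0=\dim\Theta_x/\Theta_w^C$, formula \eqref{tan} gives
\begin{align*}
\dim T_G-\dim O_G&=\dim\Theta_x/\Lambda^G-\dim(w^{u+1}\Theta_w/w^n\Theta_w)^\chi\\
&=c_0+n/e-\lceil(n-u-1)/e\rceil=c_0+\lfloor(u+1)/e\rfloor.
\end{align*}

\emph{Case \textup{(B)}.} Let $\tilde G=\langle s_1\rangle*\langle s_2\rangle$. The kernel of $\tilde G\to G$ is infinite cyclic, generated by $(s_1s_2)^q$. For every $k[G]$-module $M$ we get an exact sequence
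\begin{equation}\label{five}
0\to\HO^1(G,M)\to\HO^1(\tilde G,M)\to M^G\to\HO^2(G,M).
\end{equation}
By the first step with $q=2$, involutions are unobstructed. Lift $\rho_A(s_i)$ to involutions $r_i$ and write $(r_1r_2)^q=1+\theta$. Then $\theta$ is $G$-invariant, so it lies in $E_G\otimes I$. Its image under the last map of \eqref{five}, which is $k\ps x$-linear, is the obstruction. Let $E_0\subseteq\Theta^G$ be the kernel of that map. Taking $k[\varepsilon]\to k$ shows that $E_0\subseteq E_G$.

Over $W/4$ we can choose the involutions with $r_i(t)\equiv-t\pmod{t^2}$. Indeed, take any lift of $s_i$ of this form. By \eqref{mult}, its square is $1+2\theta_i$ with $\theta_i\in(t^{i(s_i)+1}\Theta)^{s_i}=\Tr_{s_i}(t^2\Theta)$. So it can be corrected by an element of $1+2t^2\Theta$. For this choice $r_1r_2(t)\equiv t\pmod{t^2}$, and by \eqref{mult} the derivation $\theta/2$ has order exactly $l+1$. It generates $E_G$. Hence $O_G=E_G/E_0$, and it contains all obstructions.

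Since $d_G=d_P+q(m+1)$, we also obtain
$$\dim\Theta_x/E_G=(d_G+l+1)/2q=(u+m+2)/2.$$
So $u$ is odd, and likewise $u^\sharp$. Half of the elements outside $P$ are conjugate to each $s_i$, so $i(s_1)+i(s_2)=2(m+1)$.

Choose a free $k\ps x[G]$-submodule $\Lambda\subseteq\Theta$ of finite codimension and put $M=\Theta/\Lambda$. The last map of \eqref{five} has kernel $E_0/\Lambda^G$, and $Z^1(\tilde G,M)=M^{s_1}\oplus M^{s_2}$. So \eqref{tan} gives
$$\dim T_G=\dim\Theta_x/E_0+\dim M^{s_1}+\dim M^{s_2}-\dim M.$$
By \eqref{ram}, $2\dim M^{s_i}-\dim M=\dim\HO^2(\langle s_i\rangle,\Theta)=i(s_i)/2$. Therefore
\[
\dim T_G-\dim O_G=\frac{u+m+2}2+\frac{m+1}2=\frac{u+1}2+m+1.\qedhere
\]
\end{proof}

\subsection{The closed fibre}
In this subsection $N=\langle\tau\rangle$ and $q\ge p^2$. The first inequality below is classical.

\begin{lemma}\label{breaks}
We have $u\ge pu^\sharp$. In case \textup{(B)} we have $u\ge2u^\sharp+m$.
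\end{lemma}
\begin{proof}
The field $k$ lies in a quasi-finite field $k'$. Indeed, $k(s)$ has a $\hat\Z$-extension, and we can take the fixed field in $\overline{k(s)}$ of a lift of a generator. Extending scalars to $k'$ does not change the breaks, so we may use local class field theory \cite[Ch.\ XIII, XV]{Serre}.

The reciprocity map $k'\ls w^*\to P$ sends the unit group $U^j$ onto the $j$-th upper ramification group. The image of $U^{u^\sharp}$ is not contained in $N$, so the image of $(U^{u^\sharp})^p\subseteq U^{pu^\sharp}$ is nontrivial. This gives the first inequality.

In case (B), the transfer from $G$ to $P$ sends $s_i$ to $s_i^2=1$. So the reciprocity map kills $k'\ls x^*$. Let $x_1$ be the norm of $w$. Its trace has order $m+1$, and $w^2=x_1+w\Tr w$, so $w^2\in x_1U^m$. Squaring a unit term by term gives $(U^j)^2\subseteq k'\ls x^*\,U^{2j+m}$, and the second inequality follows.
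\end{proof}

\begin{prop}\label{fibre}
The ring $S_G/\m_{S_Q}S_G$ has dimension at most $(u-u^\sharp)/e$.
\end{prop}
\begin{proof}
Let $S$ be an integral quotient of this ring. We use Lemma \ref{dimension} and the notation preceding it. It suffices to count the parameters needed to define the branch points and the local extensions. For related counts, see \cite{Pries}.

The induced framed $Q$-deformation over $S$ is constant. So $Q$ fixes the point $y=0$ and acts freely on the other points. A point $\zeta_0$ over $y=0$ has $G_{\zeta_0}N=G$. Since $N\subseteq P^p$ lies in the Frattini subgroup, $G_{\zeta_0}=G$. Let $l'$ and $u'$ be the invariants of the local $G$-action over $K$ at $\zeta_0$.

\emph{Nonzero branch points.} Above such a branch point $b$ there are $|Q|$ points, with stabilizer $N$ and some break $m_b$. Counting the zeros of $\rho_S(\tau)(t)-t$ gives $l-l'=|Q|\sum_b(m_b+1)$. Formula \eqref{upper} can be written $(q/p)(u+1)=d_{P/N}+l+1$, and the same holds for $u'$ and $l'$. Hence
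$$\sum_b(m_b+1)=(u-u')/e.$$
The point $b$ and its Artin--Schreier extension are defined by $m_b+1$ elements of $K$. It remains to show that $(u'-u^\sharp)/e$ elements suffice at $\zeta_0$.

\emph{The origin.} Put $v=w$ in case (A) and $v=x$ in case (B). The extension $F_{\zeta_0}$ and the base change of $k\ls t$ define two homomorphisms from the absolute Galois group of $K\ls x$ to $G$, with the same projection to $Q$. They differ by a cocycle with values in $N$. Over $K\ls v$ this cocycle is a character. Therefore $F_{\zeta_0}/K\ls y$ has an equation
$$z^p-z=h_*+h,\qquad h_*\in k\ls y,\quad h=\sum_{j>0,\ p\nmid j}h_jv^{-j},\quad h_j\in K.$$
In case (A) the character is $C$-equivariant, so $h$ has character $\chi^{-1}$. By \eqref{chi}, only $j\equiv u\pmod e$ occur.

Let $U$ be the largest upper break of $F_{\zeta_0}/K\ls v$. For $\phi\in\Aut(K/k)$, the extension given by $h_*+\phi(h)$ has the same breaks. The compositum of the two has upper breaks at most $U$ and contains a root of $z^p-z=\phi(h)-h$. So $\phi(h_j)=h_j$ for $j>U$, and these coefficients lie in $k$. We need only count the indices $j\le U$.

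In case (A), $U=u'$. Among the positive integers $j\le u'$ congruent to $u$ are the numbers $pj'$ with $0<j'\le u^\sharp$ and $j'\equiv u\pmod e$, by Lemma \ref{breaks} and \eqref{chi}. These do not occur, which leaves at most $(u'-u^\sharp)/e$ indices.

In case (B), the last nontrivial ramification group contains the centre $N$. So $l'$ is the largest lower break of $G$, and the analogue of \eqref{upper} for $G$ gives $U=(u'+m)/2$. By Lemma \ref{breaks}, $U\le u'-u^\sharp$. The last number is even, so there are at most $(u'-u^\sharp)/2$ odd indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Presentations of the stated form compose, so we may assume that $|N|=p$. By Propositions \ref{framed} and \ref{reduced}, $O_G$ and $O_Q$ are complete obstruction spaces to $\tilde D_G$ and $\tilde D_Q$. The map of Proposition \ref{linear} is $k\ps x$-linear and sends $\omega_G$ to $\omega_Q$. It thus maps $O_G$ onto $O_Q$.

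Lemma \ref{relations}(ii) and Proposition \ref{reduced} now give a presentation with $a-b\ge(u-u^\sharp)/e$. The closed fibre has dimension at least $a-b$, and at most $(u-u^\sharp)/e$ by Proposition \ref{fibre}. So equality holds, and the $f_i$ reduce to a regular sequence. Flatness follows from \cite[Corollary to Theorem 22.5]{Mat}.
\end{proof}

\begin{remark}
For a minimal presentation, $a=\dim(\Theta_1/\Theta)^G$ by Proposition \ref{fixed}(i). Evaluating the $f_i$ gives a complete obstruction space to $\tilde D_G\to\tilde D_Q$ of dimension $\dim(\Theta_1/\Theta)^G-(u-u^\sharp)/e$. By Lemma \ref{relations}(i), there is no smaller one.
\end{remark}

\begin{cor}\label{towers}
In the situation of Theorem \ref{flat}, let $\mathcal O$ be a discrete valuation ring in $\hat\cC$, of either characteristic. Every lift of the $Q$-action to $\mathcal O$ is induced by a lift of $\rho$ over a finite extension of $\mathcal O$.
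\end{cor}
\begin{proof}
A choice of frame gives $S_Q\to\mathcal O$. The ring $S_G\widehat\otimes_{S_Q}\mathcal O$ is flat over $\mathcal O$, with Cohen--Macaulay closed fibre. Dividing by lifts of a system of parameters of that fibre gives a nonzero finite flat $\mathcal O$-algebra. We take the normalization of one of its components.
\end{proof}

\section{Appendix: Relations and dimension}

We prove two lemmas used above. The first is a standard count of relations (cf.\ \cite{FM}).

\begin{lemma}\label{relations}
Let $S\to S'$ be a morphism in $\hat\cC$. Write $S'=S\ps{z_1,\dots,z_a}/J$ with $a$ minimal, and let $b$ be the minimal number of generators of $J$.
\begin{enumerate}
\item[(i)] If $O$ is a complete obstruction space to $h_{S'}\to h_S$, then $b\le\dim O$.
\item[(ii)] Let $h_{S'}$ and $h_S$ have tangent spaces $T'$, $T$ and finite dimensional complete obstruction spaces $O'$, $O$. If there is a linear surjection $O'\to O$ compatible with obstructions, then
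$$a-b\ge(\dim T'-\dim O')-(\dim T-\dim O).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B=S\ps{z_1,\dots,z_a}$, with maximal ideal $\m$. For large $n$, the Artin--Rees lemma shows that $B/(\m J+\m^n)\to B/(J+\m^n)$ is a small extension with kernel $J/\m J$. The obstruction to lifting the tautological point is a linear map $\nu$ from $(J/\m J)^*$ to $O$ in (i), and to $\ker(O'\to O)$ in (ii).

Suppose that $\nu(\phi)=0$, and push the extension out along $\phi$. The canonical map from $B$ to the new ring then differs by a derivation $B\to k$ from a map that kills $J$. So $\phi$ is the restriction of this derivation to $J$.

In (i) the derivation is $S$-linear, and it vanishes on $J$ since $a$ is minimal. So $\nu$ is injective. In (ii) it is $W$-linear, and the restrictions of such derivations form a space of dimension $a+\dim T-\dim T'$. Hence $b\le\dim O'-\dim O+a+\dim T-\dim T'$.
\end{proof}

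Now let $k$ be algebraically closed and let $\rho$ be any local action. Let $S$ be an integral quotient of $S_G/p$, with framed lift $(\rho_S,X)$. Let $K$ be an algebraic closure of its fraction field, and let $\n$ be the maximal ideal of the integral closure of $S$ in $K$. We call the elements of $\n$ \emph{points}. The group $G$ acts on them by substitution.

For a point $\zeta$, Weierstrass preparation in the ring of invariants shows that $\prod_g(\rho_S(g)(t)-\zeta)$ is a unit times $X-X(\zeta)$. So the fibres of $X$ are the $G$-orbits. Moreover, via $x\mapsto X$, the field $F_\zeta=K\ls{t-\zeta}$ is a Galois extension of $K\ls{x-X(\zeta)}$ whose group is the stabilizer $G_\zeta$.

\begin{lemma}\label{dimension}
Let $K_0\subseteq K$ be an algebraically closed field containing $k$. Suppose that for each $\zeta$ with $G_\zeta\ne1$, the branch point $X(\zeta)$ and the extension $F_\zeta$ are defined over $K_0$; that is, $F_\zeta$ has a uniformizer $s$ with $x\in K_0\ps s$. Then $\dim S\le\operatorname{trdeg}_kK_0$.
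\end{lemma}
\begin{proof}
Put $d=d_G$. Newton's lemma, applied to the truncation of $x(t)$ in degree $2d+1$, lets us choose $t$ so that $x$ is a polynomial in $t$. By \eqref{normal}, we may then take $X=x(t)+\sum_{i<d}\lambda_it^i$, where the $\lambda_i$ generate $\m_S$. Thus $S$ is a quotient of a completion of $k[\lambda_0,\dots,\lambda_{d-1}]\subseteq K$. It is enough to show that all $\lambda_i$ lie in $K_0$.

The points with $G_\zeta\neq1$ are the roots of $X'$ in $\n$, and their multiplicities $d_\zeta$ add up to $d$. At each of them write $t=\varphi_\zeta(s)\in K\ps s$, so that $X(\varphi_\zeta)\in K_0\ps s$. Let $K_1$ be the field generated over $K_0$ by the $\lambda_i$ and the coefficients of all $\varphi_\zeta$ in degrees at most $2d$. By the existence and uniqueness in Newton's lemma, $\varphi_\zeta\in K_1\ps s$.

Apply a derivation $D$ of $K_1/K_0$ to the coefficients. We get
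$$(DX)(\varphi_\zeta)+X'(\varphi_\zeta)\,D\varphi_\zeta=0.$$
So the polynomial $DX=\sum_{i<d}D(\lambda_i)t^i$ vanishes to order at least $d_\zeta$ at every $\zeta$. It is therefore zero. Then $D\varphi_\zeta=0$ too, and $D=0$. A finitely generated field extension without nonzero derivations is algebraic, so $K_1=K_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} J. Bertin, A. M\'ezard, \emph{D\'eformations formelles des rev\^etements sauvagement ramifi\'es de courbes alg\'ebriques}, Invent. Math. \textbf{141} (2000), pp.~195--238.

\bibitem{By} J. Byszewski, \emph{Deformation functors of local actions}, arXiv:1112.0352.

\bibitem{BC} J. Byszewski, G. Cornelissen, \emph{Which weakly ramified group actions admit a universal formal deformation?}, Ann. Inst. Fourier \textbf{59} (2009), pp.~877--902.

\bibitem{BCK} J. Byszewski, G. Cornelissen, F. Kato, \emph{Un anneau de d\'eformation universel en conducteur sup\'erieur}, arXiv:0910.2557.

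\bibitem{Dang} H. Dang, \emph{Deforming cyclic covers in towers}, arXiv:2010.13614.

\bibitem{DV} H. Dang, A. Vasiu, \emph{On lifting representations and actions on curves of the metacyclic groups $C_{p^s}\rtimes C_m$}, arXiv:2609.03191.

\bibitem{FM} B. Fantechi, M. Manetti, \emph{Obstruction calculus for functors of Artin rings, I}, J. Algebra \textbf{202} (1998), pp.~541--576.

\bibitem{KR} J. Kalita, A. Ray, \emph{The refined local lifting conjecture for metacyclic groups}, arXiv:2611.29297.

\bibitem{KW} C. Khare, J.-P. Wintenberger, \emph{On Serre's conjecture for $2$-dimensional mod $p$ representations of $\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$}, Ann. of Math. \textbf{169} (2009), pp.~229--253.

\bibitem{KT} A. Kontogeorgis, A. Terezakis, \emph{An obstruction to the local lifting problem}, arXiv:2304.08377.

\bibitem{Lubin} J. Lubin, \emph{Sen's theorem on iteration of power series}, Proc. Amer. Math. Soc. \textbf{123} (1995), pp.~63--66.

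\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{OW} A. Obus, S. Wewers, \emph{Cyclic extensions and the local lifting problem}, Ann. of Math. \textbf{180} (2014), pp.~233--284.

\bibitem{Pop} F. Pop, \emph{The Oort conjecture on lifting covers of curves}, Ann. of Math. \textbf{180} (2014), pp.~285--322.

\bibitem{Pries} R. Pries, \emph{Equiramified deformations of covers in positive characteristic}, arXiv:math/0403056.

\bibitem{Rim} D. S. Rim, \emph{Formal deformation theory}, SGA 7 I, Expos\'e VI, Lecture Notes in Math. \textbf{288}, Springer-Verlag, 1972.

\bibitem{Saidi} M. Sa\"idi, \emph{Fake liftings of Galois covers between smooth curves}, Adv. Stud. Pure Math. \textbf{63} (2012).

\bibitem{Sch} M. Schlessinger, \emph{Functors of Artin rings}, Trans. Amer. Math. Soc. \textbf{130} (1968), pp.~208--222.

\bibitem{ST} S. Schr\"oer, Y. Takayama, \emph{On equivariant formal deformation theory}, Rend. Circ. Mat. Palermo (2) \textbf{67} (2018), pp.~409--419.

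\bibitem{Serre} J.-P. Serre, \emph{Corps locaux}, Hermann, 1968.

\bibitem{SO} \emph{The strong Oort conjecture in odd characteristic}, preprint, arXiv:2612.26207.

\bibitem{Weaver} B. Weaver, \emph{The local lifting problem for $D_4$}, arXiv:1706.03751.

\end{thebibliography}
\end{document}
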